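# ATLAS with the optimal number of short paths: sharp error bounds, uniform in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ATLAS algorithm of Crosskey and Maggioni learns a fast simulator of a diffusion on an unknown $d$-dimensional manifold, using short paths started on a $\delta$-net. Its known guarantee is an $L^1$ error $O(\delta\ln(1/\delta))$ for the stationary distribution, with order $\delta^{-4}$ paths per net point. For the same algorithm and the same class of diffusions, we prove that the error is $O(\delta)$, at all times simultaneously. The number of paths needed per net point is only of order $\delta^{-2}$ for $d\ge3$, $\delta^{-2}\ln(1/\delta)$ for $d=2$, and $\delta^{-3}$ for $d=1$. Both the error and the number of paths are sharp up to constants. Running more paths does not bring the worst-case error of ATLAS below order $\delta$, and no algorithm, even an adaptive one that knows the manifold, reaches this accuracy with fewer paths.

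## 1 Introduction

Long trajectories of a high-dimensional stochastic system are often too expensive to compute, while short trajectories are cheap and can be run in parallel. When the system lives on a low-dimensional manifold, one may fit a simple model to each burst of short paths and glue these models into a global simulator. How accurate is that simulator over long times? How many short paths does it need? Could another method use fewer?

Crosskey and Maggioni [1] introduced such a simulator, ATLAS, and bounded the error of its stationary distribution by the Poisson equation method of [4]. They also observed numerically that its transition probabilities are accurate at all time scales, which their theorem does not cover. Later work extends the construction to slow-fast systems [2], and studies single-chart autoencoder models, for which weak convergence is proved [3]. To our knowledge, the bound of [1] has remained the best large-time guarantee for ATLAS. We answer the three questions above up to constant factors.

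Two other lines of work are relevant. The stability of transition densities under perturbation of the coefficients is studied in [5] by parametrix expansions. We use a related expansion, but a bound in terms of the size of the perturbation cannot suffice here: for $d\geq3$ our learned drift has errors of order one. Estimation of the invariant density from one long trajectory is studied in [6, 7, 8]. There the variance behaves differently for $d=1$, $d=2$ and $d\ge3$, and [7] proves that a logarithm is necessary for pointwise estimation when $d=2$. The same three cases appear here. Our lower bounds must also allow the algorithm to choose where each path starts.

Section 2 describes the results and the ideas behind them. Section 3 specifies the algorithm. Section 4 states the theorems and proves the upper bound. Section 5 gives the examples that prove the lower bounds, and Section 6 discusses what remains open.

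## 2 Construction and Main Results

Let $\mathcal M\subset\mathbb R^D$ be a smooth, compact, connected $d$-dimensional manifold without boundary. For $\Lambda\ge2$, let $\mathcal C_\Lambda$ be the class of diffusions $Y_t$ on $\mathcal M$ with generator
$$L=\tfrac12a:\nabla^2+b\cdot\nabla,\qquad \Lambda^{-1}\le a\le\Lambda,\qquad |b|,\ |\nabla a|,\ |\nabla b|\le\Lambda .$$
Derivatives are covariant, and $a,b$ need only be Lipschitz. Every uniformly elliptic Itô diffusion on $\mathcal M$ with Lipschitz coefficients belongs to some $\mathcal C_\Lambda$. No reversibility is assumed. We write $P_t(x,y)$ for the transition density and $q$ for the stationary density.

### 2.1 Main Ideas and Steps

ATLAS fits a constant drift and a constant covariance on each chart, from $p$ paths of length $\delta^2$. The drift has sampling error $1/(\delta\sqrt p)$, and asking that this be $O(\delta)$ leads to $p\asymp\delta^{-4}$. Our improvement rests on four observations.

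1. The drift errors of different charts are independent, and the dynamics averages them.
2. The covariance errors can be handled by an $L^2$ elliptic estimate, which loses no logarithm.
3. The errors made on crossing a chart boundary in the two directions nearly cancel.
4. The current chart depends on the past of the path, but this dependence is forgotten in $O(1)$ steps.

### 2.2 Theoretical guarantees

Set
$$\vartheta=\delta^{-1}\quad(d=1),\qquad \vartheta=\ln(1/\delta)\quad(d=2),\qquad \vartheta=1\quad(d\ge3).$$
With $p\asymp\vartheta\delta^{-2}$, the law of ATLAS stays within $O(\delta)$ of the law of $Y$ in total variation, for all time (Theorem 4.1). Neither the error nor the total number of paths can be improved (Theorem 4.2).

## 3 ATLAS Algorithm

We recall the algorithm of [1], with the Euclidean distance of $\mathbb R^D$.

**Net construction.** The points $\{y_i\}_{i\in\Gamma}\subset\mathcal M$ are $\delta$-separated, and every point of $\mathcal M$ is within $\delta$ of one of them. Write $i\sim j$ if $|y_i-y_j|\le2\delta$, including $i=j$.

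**Charts.** The landmark set $A_i$ consists of $y_i$ and the endpoints of $m$ paths of length $t_0=\delta^2$ started at $y_i$. Landmark multidimensional scaling gives $\Phi_i(y)=U_i^T(y-y_i)$, where the orthonormal columns of $U_i$ are the top $d$ principal directions of $\bigcup_{j\sim i}A_j$. Let $\Psi_i$ be the local inverse of $\Phi_i|_{\mathcal M}$ near $y_i$.

**Switching maps.** For $i\sim j$, $S_{ij}$ is the least-squares affine map from $\Phi_i(A_i\cup A_j)$ to $\Phi_j(A_i\cup A_j)$. In particular $S_{ii}$ is the identity.

**Learning phase.** Run $p$ further paths of length $t_0$ from $y_i$ and apply $\Phi_i$ to their endpoints. Let $t_0\bar b_i$ be the sample mean and $t_0\bar a_i$ the sample covariance.

**The learned simulator.** The state space is $\mathcal A=\{u\in\mathbb R^d:|u|<2\delta\}\times\Gamma$, and $G(u,i)=\Psi_i(u)$ maps it to $\mathcal M$. From $(u,i)$, with a fresh Brownian motion $B$, set
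$$i'=\operatorname*{argmin}_{j\sim i}|u-\Phi_i(y_j)|,\qquad \widehat X_t=W\big(S_{ii'}(u)+\bar b_{i'}t+\bar a_{i'}^{1/2}B_t\big).$$
The wall $W$ is the identity for $|u|\le3\delta/2$, and $W(u)=\frac{u}{|u|}\big(2\delta-\frac\delta2e^{3-2|u|/\delta}\big)$ otherwise. Note that $|W(u)|\le|u|$. With time step $h$, the next state is $(\widehat X_h,i')$. This defines the chain $Z_n$.

For a stationary distribution $\mu$ of $Z_n$, let $\hat q$ be the law of $(\widehat X_t,i')$ when $(u,i)\sim\mu$ and $t$ is uniform on $[0,h]$. This is the measure studied in [1], normalized to have mass one.

## 4 Theoretical Results and Guarantees

### 4.1 Theorem Statement

**Theorem 4.1.** *There are $c_0,\delta_0,C_0,C>0$, depending only on $\mathcal M$ and $\Lambda$, with the following property. Let $Y\in\mathcal C_\Lambda$, $\delta\le\delta_0$, $\tau\ge1$, and*
$$h=\frac{c_0\delta^2}{\ln(1/\delta)},\qquad m\ge C_0\big(\tau^2+\ln(1/\delta)\big)^2,\qquad p\ge\tau^2\vartheta\,\delta^{-2}.$$
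*Fix $x_0\in\mathcal M$ and start ATLAS at $x_0$, in the chart of a nearest net point. With probability at least $1-2e^{-\tau^2}$ over the training paths,*
$$\sup_{n\ge0}\big\|\mathrm{Law}(G(Z_n))-P_{nh}(x_0,\cdot)\big\|_{L^1}\le C\delta,\tag{1}$$
*and every stationary distribution $\mu$ satisfies*
$$\|G_*\mu-q\|_{L^1}+\|G_*\hat q-q\|_{L^1}\le C\delta.\tag{2}$$

An *$(N,t_0)$-procedure* knows $\mathcal M$ and makes $N$ calls to the simulator. For each call it chooses a starting point and a duration at most $t_0$, using earlier answers and its own randomness, and receives the endpoint of the path. It then outputs a density $\tilde q$.

**Theorem 4.2.** *There are $c,T_0>0$, depending only on $\mathcal M$ and $\Lambda$, such that the following hold.*

*(i) For every $\delta$-net with $\delta\le\delta_0$ there is $Y\in\mathcal C_\Lambda$ such that, for all parameters allowed in Theorem 4.1, $\|G_*\hat q-q\|_{L^1}\ge c\delta$ with probability at least $1-e^{-\tau^2}$.*

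*(ii) Let $t_0\le1$ and $T=Nt_0\ge T_0$. For every $(N,t_0)$-procedure there is $Y\in\mathcal C_\Lambda$ such that, with probability at least $1/2$,*
$$\|\tilde q-q\|_{L^1}\ge c\begin{cases}T^{-1/2},&d=1,\\ (\ln T/T)^{1/2},&d=2,\\ N^{-1/(d+2)},&d\ge3.\end{cases}$$

We add three remarks.

- The time step is the choice $t_0/\ln(1/\delta)$ of [1, Section 4.2], up to a constant. Elsewhere [1] prints $\delta/\ln(1/\delta)$, which we read as a misprint.
- In [1], $m$ is of order $d$. We take it polylogarithmic so that all charts are well conditioned at once. For fixed $\tau$ it is negligible compared with $p$.
- We use none of the lemmata of [1]. The proof there relies on $\|\psi\|_{C^2}\le C\|L\psi\|_\infty$, which is not available for $d\ge2$.

### 4.2 Algorithmic Complexity

The net has order $\delta^{-d}$ points. For fixed $\tau$, the total number of paths is therefore as follows.

| | error | $d=1$ | $d=2$ | $d\ge3$ |
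|---|---|---|---|---|
| [1] | $\delta\ln(1/\delta)$, stationary law | $\delta^{-5}$ | $\delta^{-6}$ | $\delta^{-d-4}$ |
| Theorem 4.1 | $\delta$, all times | $\delta^{-4}$ | $\delta^{-4}\ln(1/\delta)$ | $\delta^{-d-2}$ |

By Theorem 4.2(ii) with $t_0=\delta^2$, the last row is necessary, up to constants, for any procedure with error $O(\delta)$.

### 4.3 Preliminaries for Proofs

Constants $C,c>0$ and $\theta\in(0,1)$ depend only on $\mathcal M,\Lambda$ and may change from line to line. We take $\delta$ small. Integrals are with respect to volume, and $B(x,r)$ is the Euclidean ball intersected with $\mathcal M$. Tangent vectors are viewed in $\mathbb R^D$, and $\Pi_x$ is the projection onto $T_x\mathcal M$. Products of kernels are compositions, with measures on the left.

**Kernel bounds.** For $0<t\le10$ put
$$\gamma_t(x,y)=t^{-d/2}e^{-c|x-y|^2/t},\qquad g_t(x,y)=\frac{\sqrt t}{(\sqrt t+|x-y|)^{d+1}},$$
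and let $g_0(x,\cdot)$ be the point mass at $x$. Then $\gamma_t\le Cg_t$, $\int g_t(x,y)dy\le C$, and $g_s\asymp g_t$ when $s\asymp t$. Moving one argument of $g_t$ by $r$ changes it by a factor at most $(1+r/\sqrt t)^{d+1}$. We also have the "3P inequality" (compare [10]):
$$g_s(x,w)g_t(w,y)\le Cg_{s+t}(x,y)\big(g_s(x,w)+g_t(w,y)\big).\tag{3}$$
Indeed, one of $\sqrt s+|x-w|$ and $\sqrt t+|w-y|$ is at least half of $\sqrt{s+t}+|x-y|$, so the smaller factor on the left is at most $Cg_{s+t}(x,y)$. In particular $g_sg_t\le Cg_{s+t}$.

Let $\varphi_t(x,y)$ be the density of $N(0,ta(x))$ on $T_x\mathcal M$ evaluated at $\Pi_x(y-x)$, cut off when $|x-y|$ exceeds a small constant. We use the following classical estimates, for $t\le10$ and some $\alpha>0$:
$$|\nabla_x^k\partial_t^lP_t|\le Ct^{-k/2-l}\gamma_t\quad(k,l\le2),\qquad |P_t-\varphi_t|\le C\sqrt t\,\gamma_t,\tag{4}$$
$$|P_t(x,y)-P_t(x,y')|\le C\big(|y-y'|/\sqrt t\big)^\alpha g_t(x,y)\quad\text{if }|y-y'|\le\sqrt t.\tag{5}$$
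Also $P_t\ge c$ for $1\le t\le2$. The bounds (4) come from the parametrix construction [11, Chapter 1] in finitely many charts, with $\partial_tP_t=P_{t/2}LP_{t/2}$ for the time derivatives. The other two are the Nash–Aronson estimates [12]. They apply because $L$ can be written in divergence form with bounded drift.

**Cells.** Let $V_i$ be the closed Voronoi cell of $y_i$ in $\mathcal M$, and $i(x)$ the index of a nearest net point. Put $B_j=B(y_j,2\delta)$ and $\ell_{ij}(x)=|x-y_i|^2-|x-y_j|^2$. Chords of length $O(\delta)$ make an angle $O(\delta)$ with $\mathcal M$. So for distinct $y_i,y_j$ within $O(\delta)$ of $x$, and $r'\le10\delta$,
$$\mathrm{vol}\big(B(x,r')\cap\{|\ell_{ij}|\le\delta r\}\big)\le Cr\,(r')^{d-1}.\tag{6}$$

**Two auxiliary chains.** We identify $(u,i)\in\mathcal A$ with $z=(x,i)$, where $x=\Psi_i(u)$, and call $i$ the *label*. A state $(x,i)\in\mathcal M\times\Gamma$ is *admissible* if $|x-y_i|\le\frac54\delta$. Let $\mathcal Z$ be the set of admissible states. Put $\iota(z)=i'$ on $\mathcal Z$, and $\iota(z)=i(x)$ off $\mathcal Z$. An ATLAS step is *short* if its Gaussian increment has norm at most $\eta\delta$, where $\eta=10^{-3}$.

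For $z\in\mathcal Z$, let $K_t(z,\cdot)$ be the law of $\Psi_{i'}(\widehat X_t)$ conditioned on $|\bar a_{i'}^{1/2}B_t|\le\eta\delta$. Off $\mathcal Z$ put $K_t(z,\cdot)=P_t(x,\cdot)$. Define Markov kernels on $\mathcal M\times\Gamma$ by
$$\mathsf K(z;dy,j)=K_h(z,dy)1_{j=\iota(z)},\qquad \mathsf P(z;dy,j)=P_h(x,dy)1_{j=\iota(z)}.$$
Thus $\mathsf K$ is ATLAS with short steps. The $\mathsf P$-chain $(X_k,I_k)$ is the true diffusion $X_k=Y_{kh}$, carrying labels. It depends on the landmarks but not on the fitted coefficients.

We also write $G$ for the kernel that forgets the label, and $J$ for the kernel $x\mapsto(x,i(x))$. Put $\mathsf R=\mathsf K-\mathsf P$ and $R=\mathsf RG$. Given $z_0=(x_0,i_0)\in\mathcal Z$, set
$$u_n=\mathsf K^n(z_0,\cdot),\qquad\pi_n=\mathsf P^n(z_0,\cdot),\qquad\Delta_n=u_n-\pi_n,\qquad v_n=\Delta_nG .$$
For a density with labels, $|\nu|(y)=\sum_j|\nu(y,j)|$. We use the norms
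$$\|\nu\|_{(n)}^2=\int\frac{|\nu|(y)^2}{g_{nh}(x_0,y)}dy,\qquad\text{which satisfy}\quad\|\nu\|_{L^1}\le C\|\nu\|_{(n)}.$$
Let $n_1=\lceil1/h\rceil$.

**Sampling errors.** Conditionally on the landmarks, define
$$\beta_j=U_j(\bar b_j-\mathbb E\bar b_j),\qquad\zeta_j=\|\bar a_j-\mathbb E\bar a_j\|+\delta|\beta_j|,$$
$$\beta^*=\sum_j|\beta_j|1_{B_j},\qquad\epsilon=\delta+\max_j\zeta_j1_{B_j}.$$
Order the net points by their distance from $x_0$, and put $\zeta_*^2=\max_k\frac1k\sum_{l\le k}(\zeta_{(l)}\wedge1)^2$. The first-order effect of the drift errors is
$$\Theta_n(y)=h\sum_{k=0}^{n-2}\int_{\mathcal Z}\pi_k(dz)\;\beta_{\iota(z)}\cdot\nabla_xP_{(n-k-1)h}(x,y).$$
Finally, $\mathcal E(z_0)=\zeta_*+\max_{1\le n\le2n_1}\|\Theta_n\|_{(n)}$.

### 4.4 Proofs

We state the lemmata, deduce Theorem 4.1, and then prove them.

**Lemma 4.3 (charts).** *With probability at least $1-\frac14e^{-\tau^2}$ the following hold for all $i\sim j$.*

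*(a) $\|U_iU_i^T-\Pi_{y_i}\|\le C\delta$. Hence $\Psi_i(u)=y_i+U_iu+n_i(u)$, where $U_i^Tn_i=0$, $n_i(0)=0$, and $|Dn_i|\le C\delta$, $|D^2n_i|\le C$ for $|u|\le10\delta$.*

*(b) The switching error $s_{ij}=U_j(S_{ij}\circ\Phi_i-\Phi_j)$ satisfies, for $x,x'\in B(y_i,10\delta)$,*
$$|s_{ij}(x)|\le C\delta^3,\qquad|s_{ij}(x)+s_{ji}(x')|\le C\delta^2|x-x'|+C\delta^4.$$

From now on we condition on such landmarks. Put $s(z)=s_{i\,\iota(z)}(x)$ on $\mathcal Z$, and $s=0$ elsewhere.

**Lemma 4.4 (sampling errors).** *(a) With probability at least $1-\frac14e^{-\tau^2}$, $\max_j\zeta_j\le\sqrt\delta$ and $\|\beta^*\|_{L^{4d}}\le C$.*

*(b) For each $z_0\in\mathcal Z$, with probability at least $1-e^{-\tau^2}$, $\mathcal E(z_0)+\|\mathcal E\|_{L^2(\mathcal Z)}\le C\tau\sqrt{\vartheta/p}$.*

The statements below that involve fitted coefficients hold on the event in (a).

**Lemma 4.5 (choice of chart).** *(a) Let $|x-y_i|\le3\delta$. The label $i'$ minimizes $|x-y_j|^2$ over $j\sim i$ up to an error $C\delta^4$. If $x\notin V_i$, some $j\sim i$ has $\ell_{ij}(x)\ge\frac\delta4\mathrm{dist}(x,V_i)$.*

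*(b) Each ATLAS step is short with probability at least $1-\delta^{10}$. After $1000$ short steps any state is admissible. A short step from $\mathcal Z$ stays in $\mathcal Z$ and does not use the wall.*

**Lemma 4.6 (one step).** *For $z\in\mathcal Z$ and $\delta h\le t\le h$,*
$$|K_t(z,y)-P_t(x,y)|\le C\epsilon(x)\gamma_t(x,y).\tag{7}$$
*Moreover $Rf(z)=\mathbf m(z)\cdot\nabla f(x)+R^\circ f(z)$ for $f\in C^2$, where*
$$\mathbf m(z)=\Pi_x\big(h\beta_{\iota(z)}+s(z)\big)+O(h\epsilon(x)),\qquad|R^\circ f(z)|\le Ch\,\epsilon(x)\,\mathsf A|\nabla^2f|(x),\tag{8}$$
*and $\mathsf AF(x)=\int_0^1\int_{T_x\mathcal M}h^{-d/2}e^{-c|v|^2/h}F(\exp_x(rv))\,dv\,dr$.*

Off $\mathcal Z$ we set $\mathbf m=0$ and $R^\circ=0$.

**Lemma 4.7 (labels are forgotten).** *For $n\le10n_1/2$,*
$$\mathsf P^n=\sum_{l=0}^nGP_{(n-l)h}\mathsf Q_l+\mathsf E_n,\qquad|\mathsf Q_l|\le C\theta^lg_{lh},\quad|\mathsf E_n|\le C\theta^ng_{nh}.\tag{9}$$
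*Consequently $|\pi_{n+1}-\pi_n|\le Cn^{-1}g_{nh}(x_0,\cdot)$ for $1\le n\le4n_1$.*

**Lemma 4.8 (switching errors cancel).** *For $\delta\le kh\le3$ and distinct $i\sim j$,*
$$\Big|\mathbb E\big[s(X_k,I_k);\ \{I_k,I_{k+1}\}=\{i,j\}\big]\Big|\le Ch\,\delta^{d+1}g_{kh}(x_0,y_i).$$

**Lemma 4.9 (bounded times).** *For all $z_0\in\mathcal Z$ and $1\le n\le2n_1$, $\ \|\Delta_n\|_{(n)}\le C\min\{1,\delta+\mathcal E(z_0)\}$.*

**Proof of Theorem 4.1.** Work on the events of Lemmata 4.3 and 4.4. By the choice of $p$, both $\mathcal E(z_0)$ and $\|\mathcal E\|_{L^2(\mathcal Z)}$ are at most $C\delta$.

For any admissible start and any $n\ge n_1$, the law $u_n$ is a mixture of the laws $\mathsf K^{n_1}(z,\cdot)$ with $z\in\mathcal Z$. So $\|u_n\|_{L^2}\le C$ by Lemma 4.9. The same lemma and Cauchy–Schwarz then give
$$\|u_n(\mathsf K^{n_1}G-GP_{n_1h})\|_{L^1}\le C\int_{\mathcal Z}(\delta+\mathcal E)\,du_n\le C\delta .$$
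Since $P_{n_1h}\ge c$, it contracts measures of mass zero by a factor $1-c$. Therefore
$$\|v_{n+n_1}\|_{L^1}\le(1-c)\|v_n\|_{L^1}+C\delta\qquad(n\ge n_1).\tag{10}$$
For the given $z_0$, Lemma 4.9 and (10) yield $\sup_n\|v_n\|_{L^1}\le C\delta$. For an arbitrary admissible start, (10) and the exponential mixing of $P_t$ yield $\|u_nG-q\|_{L^1}\le C\delta$ once $n\ge Cn_1\ln(1/\delta)$.

Let $n_2$ exceed this last threshold by $1000$. By Lemma 4.5, any $n_2$ consecutive ATLAS steps are all short except with probability $n_2\delta^{10}\le\delta$. Coupling ATLAS with the $\mathsf K$-chain proves (1) for $n\le n_2$.

The coupling also shows that, from any state of $\mathcal A$, the law of $Z_{n_2}$ is within $C\delta$ of a law $\mu'$ on $\mathcal Z$ with
$$\|\mu'\|_{L^2}\le C,\qquad\|\mu'G-q\|_{L^1}\le C\delta.$$
By the Markov property the same is true of $Z_n$ for all $n\ge n_2$, and of every stationary $\mu$. This proves the rest of (1) and the bound on $G_*\mu$.

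For $\hat q$, the times $t<\delta h$ have weight $\delta$. For the other times, (7) gives
$$\|\mu'K_t-q\|_{L^1}\le C\int\epsilon\,d\mu'+\|(\mu'G-q)P_t\|_{L^1}\le C\delta,$$
because $\epsilon\le C(\delta+\mathcal E)$ on $\mathcal Z$. Removing the conditioning in $K_t$ costs $O(\delta^{10})$. ∎

**Proof of Lemma 4.3.** By (4), $(Y_{\delta^2}-y_i)/\delta$ is uniformly sub-Gaussian, and its tangential part has covariance at least $c$. We require two properties for each $i$:

- the empirical covariance of $\Pi_{y_i}A_i$ on $T_{y_i}\mathcal M$ is at least $c\delta^2$;
- the mean of $|y-y_i|^4$ over $A_i$ is at most $C\delta^4$.

The first fails with probability at most $Ce^{-cm}$, by Bernstein's inequality [15]. For the second, dominate each $|y-y_i|/\delta$ stochastically by $C(1+|N(0,1)|)$ and apply Gaussian concentration to the $\ell^4$ norm. It fails with probability at most $e^{-c\sqrt m}$. A union bound over $\Gamma$ gives the stated probability.

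Let $\Sigma$ be the covariance of $\bigcup_{j\sim i}A_j$, and $\Pi=\Pi_{y_i}$. The normal part of $y-y_i$ is $O(|y-y_i|^2)$, and $i$ has boundedly many neighbors. So $\Pi\Sigma\Pi\ge c\delta^2\Pi$ and $\|\Sigma-\Pi\Sigma\Pi\|\le C\delta^3$. The Davis–Kahan theorem gives (a).

For (b), write
$$\Phi_j=\Phi_j(y_i)+U_j^TU_i\Phi_i+e,\qquad e(y)=U_j^T(I-U_iU_i^T)(y-y_i).$$
By (a), $\|U_j^T(I-U_iU_i^T)\|\le C\delta$. Hence $|e(y)|\le C\delta(\delta+|y-y_i|)^2$ on $\mathcal M$, and $e$ is $C\delta^2$-Lipschitz on $B(y_i,20\delta)$. Its root mean square on $A_i\cup A_j$ is thus $O(\delta^3)$.

The regressors $\Phi_i(A_i\cup A_j)$ have mean $O(\delta)$ and covariance at least $c\delta^2$. So the affine fit of $e$ has slope $O(\delta^2)$ and intercept $O(\delta^3)$. The function $e_{ij}=S_{ij}\circ\Phi_i-\Phi_j$ is this fit minus $e$. It is therefore $O(\delta^3)$ and $C\delta^2$-Lipschitz on $B(y_i,20\delta)$.

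Let $X,X'$ be the centered coordinate matrices of $A_i\cup A_j$ in the two charts, divided by the square root of the number of rows. The two regressions read $X'=XT+E$ and $X=X'T'+E'$, with $X^TE=0$ and $X'^TE'=0$. Then
$$X^TX(I-TT')=X^TE'=E'^TE',$$
so $\|I-TT'\|\le C\delta^4$. The maps $S_{ij}$ and $S_{ji}$ exchange the two means. Thus $S_{ji}\circ S_{ij}$ is the identity up to $O(\delta^5)$ at distance $O(\delta)$ from the origin. Applying $S_{ji}$ to $S_{ij}\circ\Phi_i=\Phi_j+e_{ij}$ gives $e_{ji}+U_i^TU_je_{ij}=O(\delta^5)$. Multiplying by $U_i$ gives $s_{ji}+s_{ij}=O(\delta^4)$, and (b) follows from the Lipschitz bound. ∎

**Proof of Lemma 4.5.** By Lemma 4.3(a), $|\Phi_i(x)-\Phi_i(y_j)|^2=|x-y_j|^2+O(\delta^4)$, which is the first claim.

Suppose $x\notin V_i$. Let $w$ be the last point of $V_i$ on a minimizing geodesic from $y_i$ to $x$. Then $w\in V_j$ for some $j\ne i$, and so $j\sim i$. Along the geodesic, $\ell_{ij}$ rises from at most $-\delta^2$ to $0$ within length $2\delta$, and its second derivative is $O(\delta)$. Its derivative is therefore at least $\delta/4$ throughout. This proves (a).

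If $1.1\delta\le|x-y_i|\le3\delta$, then (a) gives a neighbor that is closer to $x$ by $\delta/240$. In all cases, therefore,
$$|x-y_{i'}|\le\max\{|x-y_i|-4\eta\delta,\ 1.2\delta\}.$$
Since $\delta^3+h|\bar b_{i'}|=o(\delta)$ and $|W(u)|\le|u|$, a short step increases the distance to $y_{i'}$ by at most $2\eta\delta$. This gives the deterministic claims in (b). A step fails to be short with probability at most $Ce^{-c\delta^2/h}$, which is at most $\delta^{10}$ for small $c_0$. ∎

**Proof of Lemma 4.6.** Let $j=\iota(z)$. Apply Itô's formula to $\Phi_j(Y_t)$ started at $y_j$. The function $L\Phi_j$ is Lipschitz, and $L\Phi_j(y_j)=U_j^T(b(y_j)+\nu)$ for a bounded normal vector $\nu$. With Lemma 4.3(a) this gives
$$U_j\bar b_j=b(x)+\beta_j+O(\delta),\qquad\bar a_j=U_j^Ta(x)U_j+O(\epsilon(x)).$$

In chart $j$, the step is a truncated Gaussian with covariance $t\bar a_j$. Its mean is displaced from $\Phi_j(x)$ by at most $C\delta^3+t|\bar b_j|\le C\sqrt t\,\epsilon(x)$. The chart has Jacobian $1+O(\delta)$, and
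$$\Phi_j(y)-\Phi_j(x)=U_j^T\Pi_x(y-x)+O(\delta|y-x|^2).$$
For small $c_0$, truncation changes the density by at most $C\delta\gamma_t$. Differentiating the Gaussian density in its argument and covariance now gives $|K_t-\varphi_t|\le C\epsilon\gamma_t$. Together with (4) this proves (7).

Let $\mathbf m(z)=\int R(z,y)\exp_x^{-1}(y)\,dy$, where $\exp_x^{-1}$ is defined off the cut locus. Since $R$ has mass zero, Taylor's formula along geodesics and (7) give the bound on $R^\circ$.

As $\exp_x^{-1}(y)=\Pi_x(y-x)+O(|y-x|^3)$, it remains to compare the two means of $\Pi_x(y-x)$. Under $P_h$ the mean is $hb(x)+O(h^{3/2})$. For $K_h$, consider $F(u)=\Pi_x(\Psi_j(\Phi_j(x)+u)-x)$. It has $DF(0)=\Pi_xU_j+O(\delta)$. It also has $D^2F=\Pi_xD^2n_j=O(\delta)$, because $U_j^Tn_j=0$. The truncated increment is symmetric, so the mean under $K_h$ is
$$\Pi_x\big(s(z)+hU_j\bar b_j\big)+O\big(\delta^4+\delta h|\bar b_j|+\delta h\big).$$
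The error is $O(h\epsilon)$, and (8) follows. ∎

**Proof of Lemma 4.7.** Run the labels from all initial values along one path $(X_k)$, as in coupling from the past [9]. Call step $k$ *correct* if $I_{k+1}=i(X_k)$. Let $\mathsf T$ be the first step that is correct for every initial label.

Fix $X_0=x$. At most $N_0=O(1)$ net points lie within $5\delta$ of $x$. By (6), $B(x,\sqrt h)$ contains a ball of radius $c\sqrt h$ on which $|\ell_{jk}|\ge c\delta\sqrt h\gg\delta^4$ for all distinct pairs of these points. Their order by distance is constant on that ball.

By (4), the points $X_1,\dots,X_{N_0}$ all lie in the ball with probability at least $c$. At each such step, an inadmissible label is reset to the nearest net point. By Lemma 4.5(a), an admissible label moves strictly up the order unless it is already first, in which case it stays. Hence $\mathbb P(\mathsf T\le N_0)\ge c$, and $\mathbb P(\mathsf T\ge n)\le C\theta^n$ by the Markov property.

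Conditioning at time $\lfloor n/2\rfloor$ bounds the density of $X_n$ on $\{\mathsf T\ge n\}$ by $C\theta^{n/2}(nh)^{-d/2}$. That density is also at most $C\gamma_{nh}$. Taking the geometric mean and changing $\theta$,
$$\mathbb P_x(\mathsf T\ge n,\ X_n\in dy)\le C\theta^ng_{nh}(x,y)\,dy.\tag{11}$$
So $\mathsf E_n=\mathsf P^n-GJ\mathsf P^n$ satisfies the bound in (9). Put $\mathsf Q_0=J$ and, for $l\geq1$,
$$\mathsf Q_l=J\mathsf P\mathsf E_{l-1}=J\mathsf P^l-P_hJ\mathsf P^{l-1}.$$
These satisfy their bound too, and the sum in (9) telescopes.

Finally, subtract (9) at consecutive times. Use $|P_{(k+1)h}-P_{kh}|\le Cg_{kh}/k$ for $k\ge1$, and $\sum_{l\le n}\theta^l/(n-l+1)\le C/n$. ∎

**Proof of Lemma 4.8.** Let $B=B(y_i,5\delta)$ and $\bar g=g_{kh}(x_0,y_i)$. We first show that, for $kh\ge\delta/2$,
$$\mathbb P(\text{step }k\text{ is not correct},\ X_k\in B)\le C(h/\delta^2)\,\delta^d\bar g.\tag{12}$$

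A correct step is followed by an incorrect one only when the two positions form a pair in
$$\mathcal B=\{(x,x'):\iota(x',i(x))\ne i(x')\}.$$
Take such a pair, and let $i_1=i(x)$, $i_2=i(x')$ and $r=|x-x'|$.

If $i_1\sim i_2$, Lemma 4.5(a) gives $|\ell_{i_2j}(x')|\le C\delta^4$ for some nearby $j\ne i_2$. By (6), such $x'$ fill a fraction $O(\delta^2)$ of any $\delta$-ball.

If $i_1\not\sim i_2$, a geodesic from $x$ to $x'$ leaves $V_{i_1}$ through a third cell. Three distinct net points are then at distance $\mathrm{dist}(x',\{y_j\})+O(r)$ from $x'$. For $r\le c\delta$ they form a triangle of area at least $c\delta^2$, since they are $\delta$-separated and within $O(r)$ of a sphere of radius at most $\delta$. The sides of this triangle are nearly tangent to $\mathcal M$. This is impossible if $d=1$. If $d\ge2$, it confines $x'$ to the intersection of two uniformly transversal slabs of width $O(r)$. In either case, and trivially for $r>c\delta$, the points $x'$ arising from pairs at distance at most $r$ fill a fraction $O(r^2/\delta^2)$ of any $\delta$-ball.

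Summing over dyadic $r$, the function
$$\varrho(x')=\int1_{\mathcal B}(x,x')\,\gamma_h(x,x')\big(1+|x-x'|/\sqrt h\big)^{d+1}dx$$
has average $O(h/\delta^2)$ on every $\delta$-ball.

Let $l_0=\lceil C\ln(1/\delta)\rceil$, so that $l_0h\le C\delta^2$. By (11), the event that steps $k-l_0,\dots,k$ are all incorrect contributes at most $C\theta^{l_0}\delta^d\bar g$ to (12), which is small enough. Otherwise the last correct step is $k-l-1$ for some $l<l_0$. By (11), this case contributes at most
$$C\theta^l\int g_{kh}(x_0,x')\varrho(x')g_{lh}(x',B)\,dx'.$$
Here $g_{lh}(x',B)\le C\delta^dg_{\delta^2}(x',y_i)$. Both $g_{kh}(x_0,\cdot)$ and $g_{\delta^2}(\cdot,y_i)$ are comparable to constants on $\delta$-balls. So the contribution is at most $C\theta^l(h/\delta^2)\delta^d\bar g$, and summing over $l$ proves (12).

Now replace the expectation in the lemma by its Voronoi version,
$$\iint_{V_i\times V_j}\Big[P_{(k-1)h}(x_0,x)P_h(x,x')s_{ij}(x')+P_{(k-1)h}(x_0,x')P_h(x',x)s_{ji}(x)\Big]dx\,dx'.\tag{13}$$
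The two random vectors being averaged are $O(\delta^3)$ and vanish unless $X_k\in B(y_i,4\delta)$. They agree if steps $k-1$ and $k$ are correct and $|X_k-X_{k-1}|\le\delta/4$. By (12) and (4), the replacement costs $Ch\delta^{d+1}\bar g$.

By (4), $|P_h(x,x')-P_h(x',x)|\le C\sqrt h\,\gamma_h(x,x')$. Together with (5) and Lemma 4.3(b), this bounds the bracket in (13) by
$$C\bar g\,\gamma_h(x,x')\big(\delta^{3+\alpha/2}+\delta^2|x-x'|\big),$$
where we take $\alpha\le1$. The first term integrates to $O(\delta^{d+3+\alpha/2}\bar g)$, which is small enough. For $x\in V_i$ and $x'\in V_j$ we have $|\ell_{ij}(x)|\le4\delta|x-x'|$. So (6) gives $\iint_{V_i\times V_j}\gamma_h|x-x'|\le Ch\delta^{d-1}$, which finishes the proof. ∎

**Proof of Lemma 4.9.** Put $\epsilon_*=\delta+\zeta_*$. The mean of $\epsilon^2$ over any ball centered at $x_0$ is at most $C\epsilon_*^2$. Hence $\int g_t(x_0,dx)\epsilon(x)^2\le C\epsilon_*^2$ for $0\le t\le3$.

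Cauchy–Schwarz and (3) give, for $F\ge0$ and $k,l\ge1$,
$$\|(F|\nu|)g_{lh}\|_{(k+l)}^2\le C\|\nu\|_{(k)}^2\big(\|g_{kh}F^2\|_\infty+\|g_{lh}F^2\|_\infty\big).\tag{14}$$
In particular $\|(\epsilon\,g_{kh}(x_0,\cdot))g_{lh}\|_{(k+l)}\le C\epsilon_*$, and this also holds for $k=0$.

By (4) and (8), for $l\ge1$,
$$|R^\circ P_{lh}(z,y)|\le C\epsilon(x)\,l^{-1}g_{lh}(x,y),\qquad|\mathbf m(z)|\le Ch(1+\beta^*(x)).\tag{15}$$

*Step 1: reduction to a linear term.* For a sequence of measures $\nu_k$, let $\mathcal V_n[\nu]=\sum_{k<n}\nu_kRP_{(n-k-1)h}$. Duhamel's formula $\Delta_n=\sum_{k<n}u_k\mathsf R\mathsf P^{n-k-1}$ and (9) give
$$v_n=\mathcal V_n[\pi]+\mathcal V_n[\Delta],\qquad\Delta_n=\sum_{l<n}v_{n-l}\mathsf Q_l+\sum_{k<n}u_k\mathsf R\mathsf E_{n-k-1}.$$
Since $\epsilon\le2\sqrt\delta$, and with the convention $\|\Delta_0\|_{(0)}=0$,
$$\|\Delta_n\|_{(n)}\le C\sum_{l<n}\theta^l\Big(\|v_{n-l}\|_{(n-l)}+\epsilon_*+\sqrt\delta\,\|\Delta_{n-l-1}\|_{(n-l-1)}\Big).\tag{16}$$

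Hölder's inequality and $\|\beta^*\|_{L^{4d}}\le C$ give $\|g_t(1+\beta^*)^2\|_\infty\le Ct^{-1/4}$. So (7), (14) and (15) imply
$$\|\mathcal V_n[\Delta]\|_{(n)}\le C\sum_{k=1}^{n-1}\Big(\frac{\sqrt\delta}{n-k}+\frac h{(kh)^{1/8}((n-k)h)^{5/8}}\Big)\|\Delta_k\|_{(k)}.\tag{17}$$
Let $S=\max_{n\le2n_1}e^{-Anh}\|\Delta_n\|_{(n)}$, which is finite. Using $e^{-At}\le(At)^{-1/4}$ in (17) and inserting the result in (16),
$$S\le C\max_n\|\mathcal V_n[\pi]\|_{(n)}+C\epsilon_*+C\big(\sqrt\delta\ln(1/h)+A^{-1/4}\big)S.$$
For a large constant $A$ the last term is absorbed.

The argument for (17) also applies to $\pi$, and the extra term $k=0$ is bounded because $\sqrt h\,\beta^*\le C$. So $\|\mathcal V_n[\pi]\|_{(n)}\le C$, which gives the first bound of the lemma. It remains to show that $\|\mathcal V_n[\pi]\|_{(n)}\le C(\delta+\mathcal E(z_0))$.

The term $k=n-1$ of $\mathcal V_n[\pi]$ has norm at most $C\epsilon_*$, by (7). Split the other terms according to (8). The $O(h\epsilon)$ part of $\mathbf m$ contributes at most $C\epsilon_*\sum_kh((n-k)h)^{-1/2}\le C\epsilon_*$. The part $h\beta$ contributes exactly $\Theta_n$. We are left with $s$ and $R^\circ$.

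*Step 2: the switching term.* This is $\sum_{k\le n-2}\mathbb E[s(X_k,I_k)\cdot\nabla P_{\sigma_k}(X_k,y)]$, where $\sigma_k=(n-k-1)h$. Its $k$th term is at most $C\delta^3\sigma_k^{-1/2}g_{nh}(x_0,y)$. So the terms with $kh<\delta$ or $\sigma_k<\delta$ total at most $C(\delta^{7/2}/h)g_{nh}\le C\delta g_{nh}$.

In each remaining term, split according to the pair $\{I_k,I_{k+1}\}=\{i,j\}$ and replace $\nabla P_{\sigma_k}(X_k,y)$ by $\nabla P_{\sigma_k}(y_i,y)$. By (4), the gradient changes by at most $C\sqrt\delta\,\sigma_k^{-1/2}g_{\sigma_k}(y_i,y)$. Lemma 4.8 and $\delta^{7/2}\le h\delta$ then bound the term by
$$Ch\delta\,\sigma_k^{-1/2}\sum_i\delta^dg_{kh}(x_0,y_i)g_{\sigma_k}(y_i,y)\le Ch\delta\,\sigma_k^{-1/2}g_{nh}(x_0,y).$$
Summing over $k$, the switching term has norm at most $C\delta$.

*Step 3: the second-order term.* By (15), the terms with $k<n/2$ total at most $C\epsilon_*$ in norm. For $k\ge n/2$, Lemma 4.7 gives $|\pi_k-\pi_n|\le C\frac{n-k}ng_{kh}(x_0,\cdot)$. So replacing $\pi_k$ by $\pi_n$ also costs at most $C\epsilon_*$.

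What remains is $\pi_nR^\circ\sum_{l=1}^{n'}P_{lh}$ for some $n'\le n/2$. We estimate it by duality. Let $t=nh$, let $\|\cdot\|$ be the norm of $L^2(g_t(x_0,y)dy)$, and take $f$ smooth with $\|f\|\le1$. By Cauchy–Schwarz and (3), each $g_\sigma$ with $\sigma\le t$ is bounded on this space.

Put $\psi=h\sum_{l=1}^{n'}P_{lh}f$, so that $\|\psi\|\le Ct$. The function $L\psi$ is a Riemann sum for $\int\partial_\sigma P_\sigma f\,d\sigma$. By (4),
$$\big|L\psi-P_{(n'+1)h}f+P_hf\big|\le C\sum_{l\le n'}l^{-2}g_{lh}|f|,$$
and so $\|L\psi\|\le C$. The interior estimate [13, Theorem 9.11] states that
$$\int_{B(x,r)}|\nabla^2\psi|^2\le C\int_{B(x,2r)}\big(|L\psi|^2+r^{-4}\psi^2\big).$$
Apply it on a cover with bounded overlap and $r=c\sqrt t$. The weight is comparable to a constant on each ball, so $\|\nabla^2\psi\|\le C$.

The operator $\mathsf A$ is also bounded for $\|\cdot\|$. Indeed, the geodesic flow preserves $dv\,dx$ and $|v|$, and it changes the weight by a factor at most $(1+|v|/\sqrt h)^{d+1}$, which the Gaussian absorbs. By (8),
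$$h^{-1}|\pi_nR^\circ\psi|\le C\|\epsilon\|\,\big\|\mathsf A|\nabla^2\psi|\big\|\le C\epsilon_*.$$
Taking the supremum over $f$ completes the proof. ∎

**Proof of Lemma 4.4.** Write $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm. The pairs $(\beta_j,\zeta_j)$ are independent. By (4) and the Hoeffding and Bernstein inequalities [15], the vector $\beta=(\beta_j)$ is centered and sub-Gaussian with parameter $\sigma=C/(\delta\sqrt p)$, and
$$\mathbb P(\zeta_j>u)\le Ce^{-cpu^2}\qquad(0<u\le1).$$
A union bound gives the first claim in (a). Minkowski's inequality shows that $\|\beta^*\|_{L^{4d}}$ has $\psi_2$ norm at most $C\sigma\le C/\tau$, which gives the second.

For (b), it suffices to prove $\|\mathcal E(z_0)\|_{\psi_2}\le C\sqrt{\vartheta/p}$ for each $z_0$. Minkowski's inequality then gives the same bound for $\|\mathcal E\|_{L^2(\mathcal Z)}$.

We have $\mathbb E\exp(cp(\zeta_j\wedge1)^2)\le e$. Hence $\mathbb P(cp\zeta_*^2>u)\le\sum_{k\ge1}e^{k(1-u)}$, and $\|\zeta_*\|_{\psi_2}\le C/\sqrt p$.

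To treat $\Theta_n$, define
$$\mathcal D_n\beta(y)=\sum_{k=0}^{n-1}\sqrt{\frac h{n-k}}\int g_{kh}(x_0,dx)\,\beta^*(x)\,g_{(n-k)h}(x,y).$$
We claim that, for $n\ge2$,
$$|\Theta_n|+n|\Theta_{n+1}-\Theta_n|\le C\mathcal D_n\beta.\tag{18}$$
The first bound is immediate from (4). For the second, pair the terms with $k<\lfloor n/2\rfloor$ by equal $k$, and use the time derivative bound in (4). Pair the other terms by equal $n-k$, and use Lemma 4.7. Each pairing gains a factor $C/n$. One middle term of $\Theta_{n+1}$ is left over. It is bounded by a constant times each of order $n$ middle terms of $\mathcal D_n\beta$. This proves (18).

Let $F$ be any linear map with $|F\beta|\le\mathcal D_n\beta$ for all $\beta$. We bound its Hilbert–Schmidt and operator norms from $\ell^2$ to $\|\cdot\|_{(n)}$. Put $\kappa_k=\min\{1,(\delta^2/kh)^{d/2}\}$, with $\kappa_0=1$. Then
$$g_{kh}(x,B_j)\le C\kappa_k,\qquad\sum_jg_{kh}(x,B_j)\le C.$$

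If $\beta$ is a unit vector supported on the index $j$, then (3) gives
$$\mathcal D_n\beta(y)\le Cg_{nh}(x_0,y)\big(H_j(x_0)+H_j(y)\big),\qquad H_j(x)=\sum_{k\le n}\sqrt{\frac h{k+1}}\;g_{kh}(x,B_j).$$
For the term $H_j(x_0)$ we used that the kernels $g_{kh}$ with $n/2\le k\le n$ are comparable. Moreover
$$\sum_jH_j(x)^2\le Ch\sum_{k,k'\le n}\frac{\kappa_{\max(k,k')}}{\sqrt{(k+1)(k'+1)}}\le Ch\sum_{k\le n}\kappa_k\le C\delta^2\vartheta .$$
This sum is the origin of $\vartheta$. Since each $\beta_j$ lies in a $d$-dimensional space, $\|F\|_{HS}\le C\delta\sqrt\vartheta$.

For the operator norm, let $\rho=nh/\delta^2$ and $d'=\min(d,3)$. By (14),
$$\|F\|\le C\sum_{k<n}\sqrt{\frac{h\kappa_k}{n-k}}\le C\omega_n,\qquad\omega_n^2=\delta^2\min\{\rho,\rho^{1-d'/2}\}.$$
The sum of $\omega_n^2$ over dyadic $n\le2n_1$ is at most $C\delta^2\vartheta$.

By [14], $\|F\beta\|_{(n)}\le\sigma(\|F\|_{HS}+\sqrt{2u}\,\|F\|)$ with probability at least $1-e^{-u}$. Apply this to each map in (18), and sum the increments across a dyadic block. For dyadic $n\geq 2$ we obtain
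$$\max_{n\le k<2n}\|\Theta_k\|_{(k)}\le C\sigma\big(\delta\sqrt\vartheta+\omega_n\xi_n\big),\qquad\|\xi_n\|_{\psi_2}\le C.$$
Since $\Theta_1=0$, the maximum over all times is at most $C\sigma\big(\delta\sqrt\vartheta+(\sum_n\omega_n^2\xi_n^2)^{1/2}\big)$. Its $\psi_2$ norm is at most $C\sigma\delta\sqrt\vartheta=C\sqrt{\vartheta/p}$. ∎

## 5 Examples

Three families of examples prove Theorem 4.2. The first two are time changes of Brownian motion, with generator $\frac1{2w}\Delta$ and stationary density proportional to $w$.

### 5.1 Bumps inside the charts: Theorem 4.2(i)

Let $F$ be a nonzero smooth radial function on $\mathbb R^d$, supported in $\{|u|<1/5\}$. Take
$$w(y)=1+c\delta\sum_jF(|y-y_j|/\delta),$$
with $c$ small enough that the diffusion lies in $\mathcal C_\Lambda$. Work on the events of Lemmata 4.3 and 4.4(a). Put $F_\delta=F(\cdot/\delta)$ and
$$f_j=\delta^2\big(\tfrac12\bar a_j:\nabla^2+\bar b_j\cdot\nabla\big)F_\delta=\tfrac12(\Delta F)(\cdot/\delta)+O(\sqrt\delta).$$
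Let $f=f_j\circ\Phi_j$ on $B(y_j,\delta/4)$, and $f=0$ elsewhere. This function is bounded.

We have $\int f_j\,du=0$. The volume element in the chart is $1+O(\delta^2)$, and so is the ratio $|y-y_j|/|\Phi_j(y)|$. Hence each chart contributes $-\frac c2\delta^{d+1}\int|\nabla F|^2+O(\delta^{d+3/2})$ to $\int fw$. It follows that $\int fq\le-c'\delta$.

Now run ATLAS in stationarity, with $Z_n=(u_n,i_n)$. The wall does not affect $F_\delta$ or $f_j$, so Dynkin's formula gives
$$\frac{\delta^2}h\,\mathbb E\big[F_\delta(u_1)-F_\delta(S_{i_0i_1}u_0)\big]=\int f_j(u)\,\hat q(du,j).\tag{19}$$
Outside an event of probability $O(\delta^{10})$, the states $Z_{-1},Z_0$ are admissible and the increments involved are short. An admissible state in $B(y_j,\delta/3)$ always selects the label $j$. So if the position at time $0$, before or after switching, or at the intermediate time, lies in $B(y_j,\delta/4)$, then $i_0=i_1=j$.

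Up to $O(\delta^2)$, we may therefore replace $S_{i_0i_1}u_0$ by $u_0$ in (19), and replace its right side by $\int f\,dG_*\hat q$. The left side then vanishes by stationarity. Thus $|\int f\,d(G_*\hat q-q)|\ge c'\delta/2$, which proves (i). ∎

### 5.2 Unknown diffusivity: Theorem 4.2(ii) for $d\ge3$

We need a bound on the information in one endpoint. Related entropy estimates appear in [18].

**Lemma 5.1.** *Let $w=1+\phi$ be smooth, with $|\phi|\le\varepsilon\le c$ and $|\nabla\phi|\le1/2$. The transition densities $P^w$ of $\frac1{2w}\Delta$ and $P$ of $\frac12\Delta$ satisfy $\mathrm{KL}(P^w_t(x,\cdot)\,\|\,P_t(x,\cdot))\le C\varepsilon^2$ for all $x$ and all $t\le1$.*

*Proof.* Write $P=P_t(x,\cdot)$ and $P_t^w(x,\cdot)=wfP$, so that $w\,\partial_t(fP)=\frac12\Delta(fP)$. Let $\Xi(f)=f\ln f-f+1$ and $H(t)=\int w\,\Xi(f)P$. Integration by parts gives
$$H'=-\frac12\int\frac{|\nabla f|^2}fP+\int\phi\,(1-f)\,\partial_tP.$$

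The local logarithmic Sobolev inequality [16, Theorem 5.5.2] states that $\mathrm{Ent}_P(f)\le Ct\int(|\nabla f|^2/f)P$. Also $\int\Xi(f)P=\mathrm{Ent}_P(f)+\Xi(\int fP)$, and $\int fP=1+O(\varepsilon)$. So $t$ times the first term is at most $-cH+C\varepsilon^2$.

By [17], $|t\,\partial_t\ln P|\le C(1+|x-y|^2/t)$, which has a uniformly bounded exponential moment under $P$. Apply Young's inequality $(f-1)r\le\Xi(f)+e^r-1-r$ with $r=-A\phi\,t\,\partial_t\ln P$. If $A\varepsilon$ is small, $t$ times the second term is at most $2H/A+CA\varepsilon^2$.

For a large constant $A$ we get $tH'\le-cH+C\varepsilon^2$. The two-sided Gaussian bounds show that $H$ stays bounded as $t\to0$. Integrating against the factor $t^c$ gives $H\le C\varepsilon^2$. Finally, by $\ln w\le\phi$ and Pinsker's inequality,
$$\mathrm{KL}\le H+\int\phi\,(P^w-P)\le C\varepsilon^2+\varepsilon\sqrt{2\,\mathrm{KL}}.\qquad∎$$

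Choose $n\asymp\varepsilon^{-d}$ disjoint balls of radius $\varepsilon$. On each, place a smooth bump $\phi_j$ with mean zero, $|\phi_j|\le\varepsilon$, $|\nabla\phi_j|\le1/2$ and $\|\phi_j\|_{L^1}\ge c\varepsilon^{d+1}$. By the Varshamov–Gilbert lemma [19], there are $e^{cn}$ functions $w=1+\sum_{j\in S}\phi_j$ whose stationary densities are pairwise $c\varepsilon$ apart in $L^1$.

By Lemma 5.1 and the chain rule, under each of them the record of any adaptive procedure has relative entropy at most $CN\varepsilon^2$ with respect to its law for $w=1$. By Fano's inequality [19], the procedure misidentifies some $w$ with probability at least
$$1-\frac{CN\varepsilon^2+\ln2}{cn}.$$
This is at least $1/2$ when $\varepsilon$ is a small multiple of $N^{-1/(d+2)}$. ∎

### 5.3 Unknown potential: Theorem 4.2(ii) for $d\le2$

Here we even reveal the entire paths. Let $\ell=1$ if $d=1$, and $\ell=\ln T$ if $d=2$. Let $(\lambda_k,e_k)$ be the orthonormal eigenpairs of $-\Delta$ with $0<\lambda_k\le T^\gamma$, and put $\mathbf e=(e_k/\sqrt{\lambda_k})_k$.

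The local Weyl law [20] gives, uniformly in $x$ and for large $E$,
$$\sum_{\lambda_k\le E}e_k(x)^2\asymp E^{d/2},\qquad\sum_{\lambda_k\le E}|\nabla e_k(x)|^2\le CE^{d/2+1}.$$
Summation by parts yields
$$|\mathbf e(x)|^2\asymp\ell,\qquad\sum_k\lambda_k^{-2}|\nabla e_k(x)|^2\le C\ell.\tag{20}$$

Draw $\xi\sim N(0,I/T)$, and let $V=\xi\cdot\mathbf e$ and $L=\frac12\Delta+\nabla V\cdot\nabla$. Then $q\propto e^{2V}$. Since $\|V\|_{C^2}\le CT^{C\gamma}|\xi|$, a small fixed $\gamma$ ensures that $\|V\|_{C^2}\le T^{-1/3}$ with probability tending to one. On that event the diffusion lies in $\mathcal C_\Lambda$, and
$$\mathrm{vol}(\mathcal M)\,q=1+2V+O(T^{-2/3}).\tag{21}$$

By Girsanov's theorem the log-likelihood is quadratic in $\xi$, whatever the adaptive rule. The posterior is therefore Gaussian with precision
$$Q=TI+\mathcal I,\qquad\mathcal I_{kl}=\sum_{\text{calls}}\int\frac{\nabla e_k\cdot\nabla e_l}{\sqrt{\lambda_k\lambda_l}}(Y_s)\,ds.$$
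The total duration of the calls is at most $T$. So (20) gives
$$\int\mathbf e(x)^TQ\,\mathbf e(x)\,dx\le CT\ell+\sum_k\frac{\mathcal I_{kk}}{\lambda_k}\le CT\ell .$$
Hence, on a set of at least half the volume, the posterior variance of $V(x)$ satisfies
$$\mathbf e^TQ^{-1}\mathbf e\ \ge\ \frac{|\mathbf e|^4}{\mathbf e^TQ\,\mathbf e}\ \ge\ \frac{c\,\ell}T.$$

Put $\widetilde V=(\mathrm{vol}(\mathcal M)\tilde q-1)/2$. For $c'$ small, at each point of that set the event $|\widetilde V-V|\le c'\sqrt{\ell/T}$ has posterior probability at most $1/8$. By Markov's inequality, $\|\widetilde V-V\|_{L^1}\ge c\sqrt{\ell/T}$ with probability at least $3/4$. Intersect with the event on which (21) holds, and average over $\xi$. For large $T$, some diffusion in $\mathcal C_\Lambda$ then has $\|\tilde q-q\|_{L^1}\ge c\sqrt{\ell/T}$ with probability at least $1/2$. ∎

## 6 Extensions and Discussion

For uniformly elliptic diffusions with Lipschitz coefficients, Theorems 4.1 and 4.2 determine the accuracy of ATLAS and show that it uses short paths optimally. We have not tracked how the constants depend on $d$ or on the mixing time. The transient bound (1) holds with high probability for each fixed starting point, and we do not claim it for all starting points on a single event.

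The lower bounds separate two obstacles. For $d\ge3$ the limit is the number of endpoints, which are needed to resolve the diffusion coefficient. For $d\le2$ it is the total simulated time, which is needed to resolve the drift. For smoother coefficients, Section 5.1 suggests that higher-order local models are required to gain accuracy.

Our proofs assume that the diffusion lies exactly on $\mathcal M$ and that distances are Euclidean. Extending the sharp bounds to hypoelliptic systems, and to the slow-fast systems of [2], remains open.
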